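\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[Critical BPRE in the Cauchy case: a short proof]{Survival of critical branching processes in random environment in the Cauchy case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a critical branching process in an i.i.d.\ random environment whose associated random walk is centered and attracted to an asymmetric stable law of index $1$. Dong, Smadi and Vatutin showed that the survival probability is asymptotically proportional to the probability that the walk stays nonnegative. We give a short proof of their theorem, based on Chebyshev's inequality and two renewal equations for the population size. It needs neither a change of measure nor a local limit theorem.
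\end{abstract}

\maketitle

\section{Introduction and main result}

A branching process in random environment describes a population whose reproduction law is drawn afresh in every generation. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}; the monograph \cite{KV} gives an account of the theory.

Let $f_n(s)=\sum_{y\ge0}f_n[y]s^y$, $n\ge1$, be i.i.d.\ random probability generating functions with $0<f_n'(1)<\infty$. Given this environment, the $Z_{n-1}$ individuals of generation $n-1$ reproduce independently according to $f_n$, and $Z_n$ is the total number of their children. We write $\P_z$ and $\E_z$ when $Z_0=z$, and drop the index when $z=1$. The associated random walk and its running infimum are
\[
S_0:=0,\qquad S_n:=X_1+\dots+X_n,\quad X_k:=\log f_k'(1),\qquad L_n:=\min(S_0,\dots,S_n).
\]
The process is called critical when the walk oscillates. In this case one expects that $\P(Z_n>0)\sim K\,\P(L_n\ge0)$ for some $K\in(0,\infty)$. For centered walks with finite variance this was proved by Kozlov \cite{Koz} for linear fractional offspring laws and by Geiger and Kersting \cite{GK} for more general ones. Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV} extended it to walks with $\P(S_n>0)\to\rho\in(0,1)$. Dong, Smadi and Vatutin \cite{DSV} then reached the boundary values $\rho=0$ and $\rho=1$ in the following setting.

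There are a slowly varying function $L(\cdot)$ and numbers $p,q\ge0$, with $p+q=1$ and $p\ne q$, such that
\begin{equation}\label{H}
\E[X_1]=0,\qquad \P(X_1>x)\sim p\frac{L(x)}x,\qquad \P(X_1<-x)\sim q\frac{L(x)}x,\qquad x\to\infty .
\end{equation}
If $p$ or $q$ vanishes, the corresponding tail is $o(L(x)/x)$. We put $\rho:=0$ if $p>q$ and $\rho:=1$ if $p<q$.

The remaining assumptions involve three objects. The first is the renewal function of the strict descending ladder heights,
\[
U(x):=\sum_{j\ge0}\P(S_{\gamma_j}\ge-x),\qquad \gamma_0:=0,\quad \gamma_{j+1}:=\min\{n>\gamma_j:S_n<S_{\gamma_j}\}.
\]
The other two are
\[
\zeta_k(a):=e^{-2X_k}\sum_{y\ge a}y^2f_k[y],\qquad
\Lambda\Big(\frac1{1-s}\Big):=\exp\Big(\sum_{k\ge1}\frac{s^k}k\P(S_k\ge0)\Big),\quad 0\le s<1.
\]

\medskip
\noindent\textbf{Condition A.} For some integer $a\ge1$ and some $\beta>0$, both $\E[\zeta_1(a)^\beta]$ and $\E[U(X_1)\zeta_1(a)^\beta]$ are finite.

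\smallskip
\noindent\textbf{Condition B.} For some integer $a\ge1$ and some $\beta>0$, both $\E[(\log^+\zeta_1(a))^{1+\beta}]$ and $\E[U(X_1)(\log^+\zeta_1(a))^{1+\beta}]$ are finite.

\smallskip
\noindent\textbf{Condition C.} For some positive integers $g(k)=e^{o(k)}$, the series $\sum_k1/\Lambda(g(k))$ converges.

\begin{theorem}[{\cite[Theorem 1]{DSV}}]\label{main}
Assume \eqref{H}.
\begin{itemize}
\item If $p>q$ and Conditions A and C hold, there are $K_1\in(0,\infty)$ and a slowly varying function $\ell_1$ such that, as $n\to\infty$,
\[
\P(Z_n>0)\sim K_1\P(L_n\ge0)\sim K_1\frac{\ell_1(n)}n .
\]
\item If $p<q$ and Condition B holds, there are $K_2\in(0,\infty)$ and a slowly varying function $\ell_2$ such that, as $n\to\infty$,
\[
\P(Z_n>0)\sim K_2\P(L_n\ge0)\sim K_2\,\ell_2(n).
\]
\end{itemize}
\end{theorem}

The argument of \cite{DSV} follows the scheme of \cite{AGKV}. It derives local estimates for the killed walk from the Gnedenko and Stone theorems, constructs the Doob transform $\P^+$, and uses Tanaka's decomposition to show that a random series converges $\P^+$-almost surely. A limit theorem then carries this information back to the laws $\P(\,\cdot\mid L_n\ge0)$.

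We work with these conditional laws directly, and let the initial population size vary. Chebyshev's inequality shows that a large population is likely to survive when $L_n\ge0$. A maximum principle turns this into the convergence of $\P_z(Z_n>0\mid L_n\ge0)$ for every $z$. Finally, the conditioning is removed by a renewal equation at time $\gamma_1$, which is a contraction because $\E[e^{S_{\gamma_1}}]<1$. Only the first of the three steps distinguishes between $p>q$ and $p<q$.

Several ingredients come from earlier work. Descending ladder epochs were already used for this problem by Kozlov \cite{Koz}. The time reversal in Lemma \ref{limit} is the one behind Tanaka's decomposition \cite{Tan}, \cite[Lemma 2.6]{AGKV}. In Lemma \ref{large}, the splitting of the second moment and the lengthening of the time horizon are taken from the proofs of Lemmas 2.7 and 2.5 in \cite{AGKV}. Lemma \ref{first} is close in spirit to the decomposition at the time of the big jump in \cite{KR}. No result of \cite{AGKV} or \cite{DSV} is assumed. We rely only on textbook facts: Wald's identity, the linear bound on renewal functions, the Sparre Andersen identity \cite{Fel}, and basic properties of regularly varying functions \cite{BGT}.

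Section \ref{walk} collects the estimates on the walk. Section \ref{nonneg} treats survival given $L_n\ge0$, and Section \ref{proof} completes the proof of Theorem \ref{main}. Throughout, \eqref{H} is in force, and $C$ denotes a finite constant that may change from line to line and depends only on the law of the environment and on $a$ and $\beta$.

\section{Estimates for the infimum of the associated random walk}\label{walk}

Set
\[
m_n(x):=\P(L_n\ge-x),\qquad m_n:=m_n(0)=\P(\gamma_1>n),
\]
so that $m_n(x)=0$ for $x<0$. The walk is centered and nondegenerate, hence it oscillates, and the positive sequence $m_n$ decreases to $0$. The Sparre Andersen identity \cite[Section XII.7]{Fel} states that
\begin{equation}\label{SA}
\sum_{n\ge0}m_ns^n=\Lambda\Big(\frac1{1-s}\Big),\qquad 0\le s<1 .
\end{equation}

The next result is known; see \cite[Theorem 3.4]{Ber} and \cite[Proposition 12 and Remark 13]{KR}. These papers are written for integer-valued walks, so we include a proof in the appendix.

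\begin{theorem}\label{RV}
The sequence $m_n$ is regularly varying with index $\rho-1$.
\end{theorem}

This gives the second equivalence in each part of Theorem \ref{main}. We also need two elementary lemmas.

\begin{lemma}\label{mn}
For all integers $n,r\ge0$, all $x\ge0$ and all $y\in\mathbb R$,
\begin{align}
m_{n+r}(x+y)&\le m_n(x)+m_r(y),\label{sub}\\
m_n(x)&\le C(1+x)^3m_n,\label{poly}\\
m_n(x)&\le C\,U(x)\,m_n\qquad\text{if }p<q.\label{wald}
\end{align}
\end{lemma}

\begin{proof}
On $\{L_{n+r}\ge-x-y,\ L_n<-x\}$ the walk enters $(-\infty,-x)$ by time $n$, and during the next $r$ steps it does not fall more than $y$ below its entrance point. The strong Markov property gives \eqref{sub}.

Choose $\delta>0$ with $c:=\P(X_1\ge\delta)>0$, and note that $c\,m_j(\delta)\le m_{j+1}\le m_j$. Take $k=\lfloor x/\delta\rfloor+1$ and $j=\lfloor n/k\rfloor$. Since $n+1\le k(j+1)$, Theorem \ref{RV} and Potter's bound give $m_j\le Ck^2m_n$. Iterating \eqref{sub}, we obtain \eqref{poly}:
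\[
m_n(x)\le m_{kj}(k\delta)\le k\,m_j(\delta)\le Ck^3m_n .
\]

Let $N:=\min\{j:S_{\gamma_j}<-x\}$, so that $\E[N]=U(x)$. On $\{L_n\ge-x\}$ we have $\gamma_N>n$, and therefore $\sum_{j=1}^N\min(\gamma_j-\gamma_{j-1},n)\ge n$. By Wald's identity,
\[
n\,m_n(x)\le U(x)\,\E[\min(\gamma_1,n)]=U(x)\sum_{k<n}m_k .
\]
If $p<q$, the last sum is equivalent to $nm_n$ by Karamata's theorem, and \eqref{wald} follows.
\end{proof}

Let $G$ be the occupation measure of the walk killed on leaving $[0,\infty)$:
\[
G(dw):=\sum_{j\ge0}\P(S_j\in dw,\ L_j\ge0),\qquad G(x):=G([0,x]).
\]

\begin{lemma}\label{green}
For all $x\ge0$,
\[
U(x)+G(x)\le C(1+x)\qquad\text{and}\qquad U(x)\,G(x)\,\P(X_1<-2x)\le1 .
\]
\end{lemma}

\begin{proof}
Reversing the order of the first $j$ increments turns $\{L_j\ge0\}$ into $\{S_j=\max_{i\le j}S_i\}$. Thus $G$ is the renewal function of the weak ascending ladder heights. Like $U$, it therefore grows at most linearly.

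Decomposing according to the position just before $\gamma_1$ gives
\[
\P(S_{\gamma_1}<-x)=\int G(dw)\,\P(X_1<-x-w)\ge G(x)\,\P(X_1<-2x).
\]
The events $\{S_{\gamma_j}\ge-x,\ S_{\gamma_{j+1}}-S_{\gamma_j}<-x\}$, $j\ge0$, are disjoint. Summing their probabilities gives $U(x)\,\P(S_{\gamma_1}<-x)\le1$, and the second bound follows.
\end{proof}

\section{Survival in a nonnegative environment}\label{nonneg}

From now on we assume the hypotheses of one of the two parts of Theorem \ref{main}, and we write
\[
\xi_k:=a+\zeta_k(a)\ge1,\qquad \pi_n(z):=\P_z(Z_n>0\mid L_n\ge0).
\]
The aim of this section is to show that $\pi_n(z)$ converges. The first lemma is the only place where Condition C is used.

\begin{lemma}\label{first}
If $p>q$, then $\log\xi_1$ is uniformly integrable under the laws $\P(\,\cdot\mid L_n\ge0)$, $n\ge1$.
\end{lemma}

\begin{proof}
Fix $k,n\ge1$ and let $T:=\min\{j\ge0:\xi_{j+1}>e^k\}$. The events
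\[
\{T=j,\ L_j\ge0,\ S_{j+i}\ge S_j\text{ for }1\le i\le n\},\qquad j\ge0,
\]
are disjoint and contained in $\{L_n\ge0\}$. By independence, the $j$th of them has probability $\P(T\ge j,\,L_j\ge0)\,\P(\xi_1>e^k,\,L_n\ge0)$. Hence
\[
\P(\xi_1>e^k\mid L_n\ge0)\sum_{j\ge0}\P(T\ge j,\ L_j\ge0)\le1 .
\]
Take $s=1-1/g(k)$. By \eqref{SA}, the series on the left is at least
\[
\sum_{j\ge0}s^j\big(m_j-j\,\P(\xi_1>e^k)\big)\ge\Lambda(g(k))-g(k)^2\,\P(\xi_1>e^k).
\]
The subtracted term tends to $0$, since $\P(\xi_1>e^k)\le Ce^{-\beta k}$ by Condition A and $g(k)=e^{o(k)}$. As $\Lambda\ge1$, we get for all large $k$
\[
\sup_{n\ge1}\P(\log\xi_1>k\mid L_n\ge0)\le\frac2{\Lambda(g(k))}.
\]
This bound is summable in $k$ by Condition C.
\end{proof}

We next show that large populations survive.

\begin{lemma}\label{large}
We have $\liminf_{n\to\infty}\pi_n(z)\to1$ as $z\to\infty$.
\end{lemma}

\begin{proof}
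Start from $z\ge1$ individuals and condition on the environment $f=(f_1,f_2,\dots)$. Then $Z_n$ has mean $ze^{S_n}$. If $\sigma_j^2$ is the variance of the offspring law $f_j$ divided by $e^{2X_j}$, the usual recursion shows that $Z_n$ has variance $ze^{2S_n}\sum_{j<n}\sigma_{j+1}^2e^{-S_j}$. Splitting the second moment of $f_j$ at $a$ gives $\sigma_j^2\le\zeta_j(a)+ae^{-X_j}$. Chebyshev's inequality therefore yields
\begin{equation}\label{cheb}
\P_z(Z_n=0\mid f)\le\min\Big(1,\ \frac1z\sum_{j=0}^n\xi_{j+1}e^{-S_j}\Big)\le\sum_{j=0}^n\min\Big(1,\ \frac{\xi_{j+1}e^{-S_j}}z\Big).
\end{equation}

Let $\Theta$ be a standard exponential variable independent of everything else, and put $Y:=\log\xi_1+\Theta\ge0$. Then $\min(1,\xi_1e^{-w}/z)=\P(Y\ge w+\log z\mid f_1)$. Let $r\ge1$ and integrate \eqref{cheb} over $\{L_{n+2r+1}\ge0\}$. In the $j$th term we retain only the constraint $L_{j+2r+1}\ge0$ and use the Markov property. This gives
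\begin{align*}
\P_z(Z_n=0,\ L_{n+2r+1}\ge0)
&\le\int G(dw)\,\E\big[m_{2r}(w+X_1);\ Y\ge w+\log z\big]\\
&\le\E\big[G(Y)\,m_{2r}(Y+X_1);\ Y\ge\log z\big].
\end{align*}
By \eqref{sub}, the right-hand side is at most $m_r\Phi(\log z)$, where
\[
\Phi(t):=\sup_{r\ge1}\frac1{m_r}\E\big[G(Y)\big(m_r(Y)+m_r(X_1)\big);\ Y\ge t\big].
\]
Consequently
\[
1-\pi_n(z)\le\frac{m_n-m_{n+2r+1}}{m_n}+\frac{m_r}{m_n}\Phi(\log z).
\]
Taking $r=\lceil\varepsilon n\rceil$ with $0<\varepsilon<1$ and using Theorem \ref{RV}, we find
\[
\limsup_{n\to\infty}\,(1-\pi_n(z))\le2\varepsilon+\varepsilon^{-1}\Phi(\log z).
\]
So it suffices to show that $\Phi(t)\to0$ as $t\to\infty$.

Suppose that $p<q$. Then $q>0$, so \eqref{H} and Lemma \ref{green} give $U(x)G(x)\le C(1+x)^{1+\beta}$. By \eqref{wald} and the linear bound on $G$,
\[
\Phi(t)\le C\,\E\big[(1+Y)^{1+\beta}+(1+Y)U(X_1);\ Y\ge t\big].
\]
The integrand is integrable, by Condition B and because $\E[U(X_1)]\le C\,\E[1+|X_1|]<\infty$. Hence $\Phi(t)\to0$.

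Suppose that $p>q$. Note that $m_r(X_1)=\P(L_{r+1}\ge0\mid f_1)$ and $m_{r+1}\le m_r$. By \eqref{poly} and the linear bound on $G$,
\[
\Phi(t)\le C\,\E\big[(1+Y)^4;\ Y\ge t\big]+C\sup_{r\ge1}\E\big[(1+Y)\mathbf 1_{\{Y\ge t\}}\,\big|\,L_{r+1}\ge0\big].
\]
The first term tends to $0$ because $Y$ has all moments under Condition A. The second tends to $0$ by Lemma \ref{first}, since the conditioning does not affect $\Theta$.
\end{proof}

A maximum principle now provides the limit for each fixed $z$.

\begin{lemma}\label{limit}
The limit $\pi(z):=\lim_{n\to\infty}\pi_n(z)$ exists for every $z\ge0$, and $\pi(1)>0$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $D_j:=\{S_j\ge0,\ S_i>S_j\text{ for }1\le i<j\}$. Reversing the first $j$ increments shows that $\P(D_j)$ is the probability that $j$ is the first positive time with $S_j\ge0$. As the walk oscillates, $\sum_j\P(D_j)=1$. Thus
\[
Q(z,y):=\sum_{j\ge1}\P_z(Z_j=y,\ D_j)
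\]
is a stochastic matrix on the nonnegative integers.

Split the event $\{L_n\ge0\}$ according to the first time $j\ge1$ at which $\min(S_1,\dots,S_n)$ is attained. The $j$th piece is $D_j\cap\{S_i\ge S_j\text{ for }j\le i\le n\}$, so the Markov property gives
\[
\pi_n(z)=\sum_{j=1}^n\frac{m_{n-j}}{m_n}\,\E_z\big[\pi_{n-j}(Z_j);\ D_j\big].
\]
The same identity holds with $1-\pi$ in place of $\pi$ on both sides. Let $\underline\pi$ and $\overline\pi$ be the pointwise lower and upper limits of $\pi_n$. Since $m_{n-j}\ge m_n$, Fatou's lemma gives $\underline\pi\ge Q\underline\pi$ and $1-\overline\pi\ge Q(1-\overline\pi)$. Adding these, we see that $\Delta:=\overline\pi-\underline\pi\ge0$ satisfies
\[
\Delta\le Q\Delta .
\]

We have $\Delta(0)=0$, and $\Delta(z)\to0$ as $z\to\infty$ by Lemma \ref{large}. If $\Delta$ is not identically zero, there is therefore a largest point $z\ge1$ at which it attains its maximum. The inequality $\Delta(z)\le Q\Delta(z)$ then forces $Q(z,y)=0$ for all $y>z$. Since $D_1=\{X_1\ge0\}$, this implies $\P_z(Z_1>z,\ X_1>0)=0$. That is impossible, because $\P(X_1>0)>0$ and $\E_z[Z_1\mid f_1]=ze^{X_1}$. Hence $\Delta\equiv0$.

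Finally, a union bound over the ancestors gives $\pi(z)\le z\pi(1)$, and $\pi(z)>0$ for large $z$ by Lemma \ref{large}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{RV}, it remains to show that $\P(Z_n>0)/m_n$ has a limit in $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $u_n(z):=\P_z(Z_n>0)$, which is nonincreasing in $n$. Given the environment, the survival probability is at most $\min_{k\le n}\E_z[Z_k\mid f]=ze^{L_n}$. Hence, by \eqref{poly},
\begin{equation}\label{apriori}
u_n(z)\le z\,\E[e^{L_n}]=z\int_0^\infty m_n(x)e^{-x}\,dx\le Czm_n .
\end{equation}
The lower and upper limits $\underline h(z)$ and $\overline h(z)$ of $u_n(z)/m_n$ thus lie in $[0,Cz]$.

Write $\gamma:=\gamma_1$ and $\kappa:=\E[e^{S_\gamma}]<1$. We have $\E_z[Z_\gamma\mid f]=ze^{S_\gamma}\le z$, so $\E_z[Z_\gamma]=\kappa z$. The strong Markov property at time $\gamma$ gives
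\[
u_n(z)=m_n\pi_n(z)+\E_z\big[u_{n-\gamma}(Z_\gamma);\ \gamma\le n\big].
\]
Since $u_{n-\gamma}\ge u_n$, Lemma \ref{limit} and Fatou's lemma yield
\begin{equation}\label{lower}
\underline h(z)\ge\pi(z)+\E_z[\underline h(Z_\gamma)].
\end{equation}

For the opposite bound, let $r=\lfloor\varepsilon n\rfloor$ with $0<\varepsilon<1/2$. Distinguishing the cases $\gamma>n-r$, $\gamma\le r$ and $r<\gamma\le n-r$, we obtain
\[
u_n(z)\le m_{n-r}\pi_{n-r}(z)+\E_z[u_{n-r}(Z_\gamma)]+\E_z[u_r(Z_\gamma);\ \gamma>r].
\]
By \eqref{apriori}, the last term is at most $Cm_r\E_z[Z_\gamma;\gamma>r]\le Czm_r^2=o(m_n)$. Also by \eqref{apriori}, $u_{n-r}(Z_\gamma)/m_{n-r}$ is dominated by the integrable variable $CZ_\gamma$, so the reverse Fatou lemma applies to the middle term. We divide by $m_n$, use $m_{n-r}/m_n\to(1-\varepsilon)^{\rho-1}$, and then let $\varepsilon\to0$. The result is
\begin{equation}\label{upper}
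\overline h(z)\le\pi(z)+\E_z[\overline h(Z_\gamma)].
\end{equation}

Let $d:=\sup_{z\ge1}(\overline h(z)-\underline h(z))/z$, which is finite. Subtracting \eqref{lower} from \eqref{upper} gives
\[
\overline h(z)-\underline h(z)\le d\,\E_z[Z_\gamma]=d\kappa z .
\]
Thus $d\le\kappa d$, that is, $d=0$. So $K:=\lim_n u_n(1)/m_n$ exists, and $0<\pi(1)\le K\le C$.
\end{proof}

\begin{remark}
Iterating \eqref{lower} and \eqref{upper} identifies the constant as $K=\sum_{j\ge0}\E[\pi(Z_{\gamma_j})]$. The second requirement of Condition A was never used, and that of Condition B was used only with exponent $1$ in place of $1+\beta$.
\end{remark}

\begin{remark}
For $p>q$, the passage from $\P^+$ to $\P(\,\cdot\mid L_n\ge0)$ in \cite[Lemma 5]{DSV} is referred to the proof of \cite[Lemma 2.5]{AGKV}, which relies on the bound \eqref{wald}. What \cite[Lemma 1]{DSV} provides in that case has $n^{-1}\sum_{k<n}m_k$ in place of $m_n$, and this is of larger order. Lemma \ref{first} allows us to do without \eqref{wald} when $p>q$.
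\end{remark}

\appendix
\section{Proof of Theorem \ref{RV}}

We first show, by the standard one-big-jump argument, that $\rho_n:=\P(S_n\ge0)$ is slowly varying and tends to $\rho$.

The function $l^*(x):=\int_x^\infty L(y)y^{-1}dy$ is finite because $X_1$ is integrable. It is slowly varying and $L(x)=o(l^*(x))$ \cite[Proposition 1.5.9b]{BGT}. From \eqref{H} and Karamata's theorem,
\[
\E[X_1;|X_1|\le x]\sim(q-p)\,l^*(x),\qquad \E[X_1^2;|X_1|\le x]\le(2+o(1))\,xL(x).
\]
By asymptotic inversion \cite[Theorem 1.5.12]{BGT}, there is a sequence $d_n$, regularly varying with index $1$, such that $d_n\sim|p-q|\,n\,l^*(d_n)$. Then $t_n:=nL(d_n)/d_n$ is slowly varying and tends to $0$.

Fix $\varepsilon\in(0,1)$ and call an increment big if its modulus exceeds $\varepsilon d_n$. Among the first $n$ increments, the expected number of big ones is equivalent to $t_n/\varepsilon$. The sum of the others has mean equivalent to $\operatorname{sgn}(q-p)\,d_n$ and variance at most $(2\varepsilon+o(1))t_nd_n^2$. By Chebyshev's inequality, $S_n/d_n\to\operatorname{sgn}(q-p)$ in probability. If $p<q$, it follows that $\rho_n\to1$.

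If $p>q$, we split $\{S_n\ge0\}$ according to the number of big increments. The contribution of none is at most $(2\varepsilon+o(1))t_n$, again by Chebyshev's inequality. The contribution of two or more is $O(t_n^2)$. The contribution of exactly one is
\[
n\,\P\big(X_n\ge-S_{n-1},\ X_n\text{ is big},\ X_1,\dots,X_{n-1}\text{ are not}\big)\sim n\,\P(X_1>d_n)\sim p\,t_n .
\]
Indeed, with probability tending to $1$ and independently of $X_n$, none of $X_1,\dots,X_{n-1}$ is big and $-S_{n-1}/d_n$ is close to $1$. The exceptional event contributes $o(n\,\P(|X_1|>\varepsilon d_n))=o(t_n)$. Since $\varepsilon$ is arbitrary, $\rho_n\sim p\,t_n$.

We now pass to $m_n$. Differentiating \eqref{SA} gives $nm_n=\sum_{k=1}^n\rho_km_{n-k}$. With $\hat m_n:=\sum_{k<n}m_k$, monotonicity gives $m_{n-k}\le2\hat m_n/n$ for $1\le k\le n/2$. Therefore
\[
|nm_n-\rho_n\hat m_n|\le\hat m_n\Big(\frac2n\sum_{k\le n/2}|\rho_k-\rho_n|+\max_{n/2<k\le n}|\rho_k-\rho_n|\Big)=o(\rho_n\hat m_n),
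\]
by Potter's bound and the uniform convergence theorem for slowly varying functions. In particular $\hat m_{n+1}/\hat m_n=1+(\rho+o(1))/n$, so $\hat m_n$ is regularly varying with index $\rho$. Hence $m_n\sim\rho_n\hat m_n/n$ is regularly varying with index $\rho-1$. \qed

\end{document}
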